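\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bartheta}{\bar{\vartheta}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Lat}{\mathcal{L}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Quantum Hedetniemi]{Quantum Hedetniemi for Three, Four, and Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godsil, Roberson, \v{S}\'{a}mal, and Severini conjectured that the quantum chromatic number $\chi_q$ of a categorical product is the minimum of its values on the factors. Zeiss recently disproved this with a $1538$-colorable product. We show that the conjecture fails for every number of colors $c\ge 4$. In fact, for every such $c$ and every graph $H$ of odd girth at least nine, there is a graph $G$ with $\chi_q(G)=c+1$ and $\chi_q(G\times H)\le c$. We prove that this last statement is false for $c=3$. We also show that, for all large $c$, the conjecture fails by a constant factor.
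\end{abstract}

\maketitle

\section{Introduction}

A quantum coloring of a graph gives each vertex a projective measurement whose outcomes are colors, in such a way that adjacent vertices use orthogonal projectors for the same color. The least number of colors for which this is possible in finite dimension is the quantum chromatic number $\chi_q$. It lies between $\bartheta$, the Lov\'asz $\vartheta$-function of the complement, and the chromatic number $\chi$.

These two bounds behave very differently on the categorical product $G\times H$. Godsil, Roberson, \v{S}\'{a}mal, and Severini~\cite{GRSS} proved that $\bartheta(G\times H)$ is always the smaller of $\bartheta(G)$ and $\bartheta(H)$. The same statement for $\chi$ is Hedetniemi's conjecture, which is now known to be false~\cite{Shitov}. The authors of~\cite{GRSS} conjectured that the equality holds for $\chi_q$, and Zeiss~\cite{Zeiss} refuted this with graphs satisfying
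\[\chi(G\times H)\le 1538<1539=\min\{\chi_q(G),\chi_q(H)\}.\]
It is then natural to ask for which numbers of colors the equality fails, and by how much. We prove the following.
\begin{itemize}
\item For every $c\ge4$ there are graphs with $\chi_q(G\times H)=c$ and $\chi_q(G),\chi_q(H)>c$. For $H$ one may take any graph of odd girth at least nine with $\chi_q(H)>c$.
\item There is a $\delta>0$ such that, for all large $c$, there are graphs with $\chi(G\times H)\le c$ and $\chi_q(G),\chi_q(H)\ge(1+\delta)c$.
\item If $H$ is a generalized Mycielskian of an odd cycle, then $\chi_q(H)=4$ and the equality holds for every $G$. These graphs have arbitrarily large odd girth, so the first result, with its free choice of $H$, does not extend to $c=3$.
\end{itemize}
The equality holds whenever the product is quantum $2$-colorable. So $c=3$ is now the only number of colors for which the existence of a counterexample is undecided.

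Section~\ref{sec:prelim} fixes notation and reviews earlier work. In Section~\ref{sec:lists} we define quantum colorings and explain how lists of allowed colors constrain them. Section~\ref{sec:four} contains the main construction. Its new feature is that the coloring of the product is itself quantum, which lets a fixed number of colors handle a graph $H$ of any size. Section~\ref{sec:many} gives the constant factor gap by a rank argument. In Section~\ref{sec:three} we treat three colors, using a matrix-valued version of the winding number.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, $u\sim v$ denotes adjacency, and $[c]=\{1,\dots,c\}$. The \emph{odd girth} of a graph is the least length of an odd closed walk, and is infinite if there is none. The \emph{categorical product} $G\times H$ and the \emph{strong product} $G\boxtimes H$ both have vertex set $V(G)\times V(H)$. In the former, two pairs are adjacent if they are adjacent in both coordinates. In the latter, two distinct pairs are adjacent if they are equal or adjacent in each coordinate.

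For a graph $G$ with an edge, $\bartheta(G)$ is the least $k>1$ for which the vertices can be assigned real unit vectors with inner product $-1/(k-1)$ on every edge. It does not increase on passing to a subgraph, and $\bartheta(K_n)=n$. We quote three facts from~\cite[Theorem~4.6, Lemmas~4.4 and~5.1]{GRSS}.

\begin{theorem}\label{thm:theta}
Let $G$ and $H$ be graphs.
\begin{enumerate}
\item $\bartheta(G\times H)=\min\{\bartheta(G),\bartheta(H)\}$.
\item $\bartheta(G\boxtimes H)=\bartheta(G)\bartheta(H)$.
\item If $G$ is regular of degree $\Delta>0$ with least eigenvalue $\tau$, then $\bartheta(G)\ge1-\Delta/\tau$.
\end{enumerate}
\end{theorem}

The same paper proposed two analogs of item (1). The one for the vector chromatic number was proved in~\cite{GRRSV}. The other is our subject.

\begin{conjecture}[Godsil, Roberson, \v{S}\'{a}mal, and Severini]\label{conj}
All graphs $G$ and $H$ satisfy
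\[\chi_q(G\times H)=\min\{\chi_q(G),\chi_q(H)\}.\]
\end{conjecture}

The inequality $\le$ is immediate, since a coloring of either factor pulls back to the product. For $\chi$, the reverse inequality holds when the product is $3$-colorable, by El-Zahar and Sauer~\cite{ES}. After Shitov's counterexample~\cite{Shitov}, He and Wigderson~\cite{HW} showed that it fails by a constant factor. Smaller examples were found by Zhu~\cite{Zhu}, Wrochna~\cite{Wrochna}, and Tardif~\cite{Tardif}, who reached four colors. Finally Raanes~\cite{Raanes} found $4$-colorable products whose factors both have arbitrarily large chromatic number. The lower bounds in these papers rest on the fractional chromatic number or on topology, and do not apply directly to $\chi_q$.

The closest work to ours is that of Zeiss~\cite{Zeiss}, who proved quantum lower bounds for a case of Zhu's construction. There the product has an ordinary coloring with $3t+2$ colors, where $2t$ is the order of a base graph with odd girth at least seven and $\bartheta>3$, and the smaller factor needs exactly one more color. His main example has $t=512$, and he also gives smaller ones certified by exact computation.

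Like Zeiss, we bound one factor from below using $\bartheta$. The graphs we need come from BCH codes, an idea of Alon~\cite{Alon}.

\begin{lemma}\label{lem:bch}
There are graphs of odd girth at least nine with arbitrarily large~$\bartheta$.
\end{lemma}
\begin{proof}
Let $\mathbb{F}$ be a field whose order $q$ is a power of two. Take the Cayley graph of $\mathbb{F}^4$ whose connection set consists of the vectors $(x,x^3,x^5,x^7)$ with $x\ne0$. Suppose it has an odd closed walk of length at most seven. Cancelling repeated generators in pairs leaves a nonempty set $S$ of at most seven nonzero elements with $\sum_{x\in S}x^j=0$ for $j=1,3,5,7$. Squaring gives the same for $j=2,4,6$. This is impossible, since the vectors $(x,x^2,\dots,x^7)$ for $x\in S$ are linearly independent.

The eigenvalues are the sums $\sum_{x\ne0}(-1)^{\operatorname{tr}f(x)}$, where $f$ ranges over the linear combinations of $x,x^3,x^5,x^7$ and $\operatorname{tr}$ is the trace to $\mathbb{F}_2$. Weil's bound~\cite[Theorem~5.38]{LN} says that $|\sum_{x\in\mathbb{F}}(-1)^{\operatorname{tr}f(x)}|\le(\deg f-1)\sqrt q$ when $\deg f$ is odd. So the least eigenvalue is at least $-6\sqrt q-1$, and Theorem~\ref{thm:theta}(3) gives $\bartheta\ge1+(q-1)/(6\sqrt q+1)$.
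\end{proof}

\section{Quantum Colorings and Lists}\label{sec:lists}

We use the description of quantum colorings by projectors, from~\cite{CMNSW,MR}. All projectors are orthogonal projectors.

\begin{definition}
A \emph{$k$-coloring of $G$ on a nonzero Hilbert space $\Hil$} is a family of projectors $P_a(v)$ on $\Hil$, for $a\in[k]$ and $v\in V(G)$, such that
\[\sum_{a}P_a(v)=I\ \text{ for all }v,\qquad P_a(u)P_a(v)=0\ \text{ for all $a$ and all }u\sim v.\]
The least $k$ for which one exists on some $\C^d$ is $\chi_q(G)$. The least $k$ for which one exists on some $\Hil$ is $\chi_{C^*}(G)$.
\end{definition}

The parameter $\chi_{C^*}$ is due to Ortiz and Paulsen~\cite{OP}. The approximate and commuting-operator chromatic numbers lie between it and $\chi_q$. It is known that $\chi_q(G)\le2$ only when $G$ is bipartite~\cite{CMNSW}.

Given a $k$-coloring on $\Hil$, define $J:\Hil\to\Hil^k$ and projectors $\Pi_v$ on $\Hil^k$ by
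\[J\psi=(\psi,\dots,\psi),\qquad \Pi_v=P_1(v)\oplus\dots\oplus P_k(v).\]
The projectors at one vertex sum to $I$, so they are mutually orthogonal. Hence
\begin{equation}\label{eq:basic}
J^*J=kI,\qquad J^*\Pi_vJ=I,\qquad \Pi_vJJ^*\Pi_v=\Pi_v,\qquad \Pi_u\Pi_v=0\ \text{ if }u\sim v.
\end{equation}
In particular $\Pi_vJ$ is an isometry from $\Hil$ onto the range of $\Pi_v$. For a unit vector $\psi$, the vectors $\Pi_vJ\psi-\frac1kJ\psi$ have squared norm $1-1/k$ and inner product $-1/k$ on edges. This recovers the known~\cite{MR,OP} first inequality in
\begin{equation}\label{eq:chain}
\bartheta(G)\le\chi_{C^*}(G)\le\chi_q(G)\le\chi(G).
\end{equation}

Our graphs are most easily described by lists, as in~\cite{Zeiss}.

\begin{definition}
A graph is \emph{$c$-anchored} if each vertex $v$ has a list $L(v)\subseteq[c]$, and there are vertices $\kappa_1,\dots,\kappa_c$, the \emph{anchors}, with $L(\kappa_i)=\{i\}$ and with $v\sim\kappa_i$ whenever $i\notin L(v)$.
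\end{definition}

The anchors form a clique. Given a $k$-coloring of a $c$-anchored graph on $\Hil$, put
\[\Pi_0=I-\sum_{i=1}^c\Pi_{\kappa_i},\qquad J_0=\Pi_0J,\qquad J_i=\Pi_{\kappa_i}J\quad(i\in[c]).\]
Then $J=J_0+\dots+J_c$, and the summands have mutually orthogonal ranges. By~\eqref{eq:basic}, for $i\in[c]$,
\[J_i^*J_i=I,\qquad J_iJ_i^*=\Pi_{\kappa_i},\qquad J_0^*J_0=(k-c)I,\]
so $k\ge c$. Moreover $\Pi_vJ_i=0$ for $i\in[c]\setminus L(v)$. Inserting $I=\Pi_0+\sum_{i\in[c]}J_iJ_i^*$ into $\Pi_u\Pi_v=0$ therefore gives
\begin{equation}\label{eq:edge}
\Pi_u\Pi_0\Pi_v+\sum_{i\in L(u)\cap L(v)}\Pi_uJ_iJ_i^*\Pi_v=0\qquad(u\sim v).
\end{equation}

For $i\in[c]$, let $R_i(v)\subseteq\Hil$ be the closure of the range of $J_i^*\Pi_v$, and let $Q_i(v)$ be the projector onto it. One may think of $R_i(v)$ as the part of $\Hil$ on which $v$ can share the color of $\kappa_i$. Since $R_i(v)^\perp$ is the kernel of the contraction $\Pi_vJ_i$, we have
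\begin{equation}\label{eq:support}
\|\Pi_vJ_i\psi\|\le\|Q_i(v)\psi\|\qquad(\psi\in\Hil).
\end{equation}

When there are no spare colors, these projectors obey simple rules. Items (2) and (3) below are versions of identities that Zeiss~\cite{Zeiss} proved for the operators $J_i^*\Pi_vJ_i$.

\begin{lemma}\label{lem:rules}
In a $c$-coloring of a $c$-anchored graph on $\Hil$, we have $\Pi_0=0$ and the following hold.
\begin{enumerate}
\item $\|\psi\|\le\sum_{i\in L(v)}\|Q_i(v)\psi\|$ for all $v$ and all $\psi\in\Hil$.
\item If $u\sim v$ and $L(u)\cap L(v)=\{i\}$, then $Q_i(u)Q_i(v)=0$.
\item If in addition $L(v)=\{i,j\}$, then $Q_i(u)\le Q_j(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $k=c$, we have $\Pi_0J=J_0=0$. Since $\Pi_0$ is block diagonal, this forces $\Pi_0=0$. Thus $\Pi_vJ\psi=\sum_{i\in L(v)}\Pi_vJ_i\psi$, and (1) follows from~\eqref{eq:support}. In (2), equation~\eqref{eq:edge} reads $(J_i^*\Pi_u)^*(J_i^*\Pi_v)=0$, so $R_i(u)\perp R_i(v)$. For (3), let $\psi\in R_i(u)$. Then $Q_i(v)\psi=0$ by (2), so $\|Q_j(v)\psi\|\ge\|\psi\|$ by (1), and hence $\psi\in R_j(v)$.
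\end{proof}

\section{Four Colors}\label{sec:four}

Fix $c\ge4$ and $m\ge2$, and put
\[n=(2m-1)^2,\qquad N=64n^8.\]
We build a $c$-anchored graph $G_{c,m}$. Each vertex is joined to the anchors outside its list, and the remaining edges are as follows.

Take two cycles $s_1\cdots s_n$ and $t_1\cdots t_n$, which have odd length. Join a new vertex $x_i$ to each $s_i$, and a new vertex $y_j$ to each $t_j$. The lists are
\[L(s_i)=\{2,3,4\},\quad L(x_i)=\{1,4\},\quad L(t_j)=\{1,3,4\},\quad L(y_j)=\{2,4\}.\]
A \emph{probe} is the tree formed by the two paths $g\,p_1p_2p_3$ and $g\,p_1p_2'p_3'$, with lists
\[
\begin{array}{c|cccccc}
v&g&p_1&p_2&p_3&p_2'&p_3'\\ \hline
L(v)&\{1,2,3\}&\{3,4\}&\{4,1\}&\{1,3\}&\{4,2\}&\{2,3\}
\end{array}
\]
For each vertex other than $g$, the color written first is the only one it shares with its neighbor on the way to $g$. For each pair $(i,j)\in[n]^2$, add $N$ probes and join the vertex $g$ of each of them to $x_i$ and $y_j$. Whenever two distinct probes belong to the same pair $(i,j)$, join $p_3$ of the first to $p_3'$ of the second.

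The idea is that the probes force $R_1(x_i)$ and $R_2(y_j)$ to be nearly orthogonal, with a precision that improves as $N$ grows. In a product with a suitable $m$-vertex graph, however, the probes can tolerate an inner product of $1/(2m-1)$, however large $N$ is.

We begin with the lower bound. The first step shows that the odd cycles must make use of color $4$.

\begin{lemma}\label{lem:cycle}
In any $c$-coloring of $G_{c,m}$ on $\Hil$, every unit vector $\psi\in\Hil$ satisfies
\[\sum_{i=1}^n\|Q_1(x_i)\psi\|\ge\frac1{2n}\qquad\text{and}\qquad\sum_{j=1}^n\|Q_2(y_j)\psi\|\ge\frac1{2n}.\]
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first inequality. Let
\[\varepsilon_i=\|Q_4(s_i)\psi\|,\qquad z_i=\Pi_{s_i}J\psi,\qquad w=(J_2+J_3)\psi.\]
The $z_i$ are unit vectors, they are orthogonal along the edges of the cycle, and $\|w\|^2=2$. Since $\Pi_{s_i}w=z_i-\Pi_{s_i}J_4\psi$, inequality~\eqref{eq:support} gives $\re\langle z_i,w\rangle\ge1-\varepsilon_i$. Hence
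\[\|z_i+z_{i+1}-w\|^2=4-2\re\langle z_i+z_{i+1},w\rangle\le2(\varepsilon_i+\varepsilon_{i+1}).\]
As $n$ is odd,
\[z_1-z_n=\sum_{i=1}^{n-1}(-1)^{i-1}(z_i+z_{i+1}-w).\]
By Cauchy--Schwarz, $2=\|z_1-z_n\|^2\le4n\sum_i\varepsilon_i$. Finally, $Q_4(s_i)\le Q_1(x_i)$ by Lemma~\ref{lem:rules}(3).
\end{proof}

\begin{lemma}\label{lem:lower}
The graph $G_{c,m}$ has no $c$-coloring on any nonzero Hilbert space.
\end{lemma}
\begin{proof}
Suppose it has one. In each probe, repeated use of Lemma~\ref{lem:rules}(3) gives
\[Q_3(g)\le Q_4(p_1)\le Q_1(p_2)\le Q_3(p_3),\qquad Q_4(p_1)\le Q_2(p_2')\le Q_3(p_3').\]
By Lemma~\ref{lem:rules}(2), the projector $Q_3(p_3)$ of one probe is orthogonal to $Q_3(p_3')$ of any other probe for the same pair. So the $N$ projectors $Q_3(g)$ belonging to one pair are mutually orthogonal.

By Lemma~\ref{lem:cycle}, some $R_1(x_i)$ contains a unit vector $\psi$. Let $j\in[n]$ and $\varepsilon=N^{-1/2}=1/(8n^4)$. By the orthogonality just shown, some probe for $(i,j)$ has $\|Q_3(g)\psi\|\le\varepsilon$. Lemma~\ref{lem:rules}(2) gives $Q_1(g)\psi=0$, so Lemma~\ref{lem:rules}(1) gives $\|Q_2(g)\psi\|\ge1-\varepsilon$. Since also $Q_2(y_j)Q_2(g)=0$,
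\[\|Q_2(y_j)\psi\|^2\le1-(1-\varepsilon)^2<2\varepsilon=\frac1{4n^4}.\]
This holds for all $j$, so $\sum_j\|Q_2(y_j)\psi\|<1/(2n)$, contrary to Lemma~\ref{lem:cycle}.
\end{proof}

To color the product we use the fact that two nearly orthogonal vectors can be made orthogonal by deleting any one of many coordinates.

\begin{lemma}\label{lem:erase}
Let $\alpha,\beta\in\C^n$ be unit vectors with $|\langle\alpha,\beta\rangle|=1/(2m-1)$. There are orthonormal vectors $e_1,\dots,e_m$ and, for each $h\in[m]$, projectors $A_h$ and $B_h$ such that
\[A_h+B_h+e_he_h^*=I,\qquad A_h\alpha=0,\qquad B_h\beta=0.\]
\end{lemma}
\begin{proof}
Multiplying $\beta$ by a phase, we may assume that $\langle\alpha,\beta\rangle=1/(2m-1)$. The two vectors
\[\frac1{\sqrt{2m-1}}\bigl(\underbrace{1,\dots,1}_{m},\pm\sqrt{m-1},0,\dots,0\bigr)\]
are unit vectors with this same inner product. So there is an orthonormal basis $e_1,\dots,e_n$ in which they are the coordinates of $\alpha$ and $\beta$. For $h\in[m]$, the vectors $\alpha'=(I-e_he_h^*)\alpha$ and $\beta'=(I-e_he_h^*)\beta$ are orthogonal to each other and to $e_h$. Let $B_h$ project onto the span of $\alpha'$, and let $A_h=I-e_he_h^*-B_h$. Then $A_h\alpha=\alpha'-B_h\alpha'=0$ and $B_h\beta=B_h\beta'=0$.
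\end{proof}

The coordinate to be deleted will be chosen by the vertex of $H$. We carry this choice along the probe using walks in $H$, a device familiar from the wide colorings of~\cite{Wrochna,Tardif}.

\begin{lemma}\label{lem:upper}
If $H$ has at most $m$ vertices and odd girth at least nine, then $G_{c,m}\times H$ has a $c$-coloring on $\C^n$.
\end{lemma}
\begin{proof}
Assume $V(H)\subseteq[m]$. We define projectors $P_a(v,h)$, always with $P_a(v,h)=0$ for $a\notin L(v)$. For edges $u\sim v$ and $h\sim h'$, we then need to check $P_a(u,h)P_a(v,h')=0$ only when $a\in L(u)\cap L(v)$. Setting $P_i(\kappa_i,h)=I$ takes care of all edges at anchors.

Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\C^n$ and $\beta_1,\dots,\beta_n$ the Fourier basis. Then $|\langle\alpha_i,\beta_j\rangle|=n^{-1/2}=1/(2m-1)$ for all $i,j$.

For $l\in[n]$, let $f_l$ be the following ordinary coloring of the vertices $s_i$ and $x_i$. Give $s_l$ color $4$, color the rest of the cycle alternately $2$ and $3$, give $x_l$ color $1$, and give every other $x_i$ color $4$. This coloring is proper and respects the lists. On these vertices put
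\[P_a(v,h)=\sum_{l\,:\,f_l(v)=a}\alpha_l\alpha_l^*.\]
Treat the vertices $t_j$ and $y_j$ in the same way, with colors $1$ and $2$ exchanged and with $\beta_l$ in place of $\alpha_l$. All edges among these vertices are now satisfied, and
\[P_1(x_i,h)=\alpha_i\alpha_i^*,\qquad P_2(y_j,h)=\beta_j\beta_j^*.\]

Now fix a pair $(i,j)$ and apply Lemma~\ref{lem:erase} to $\alpha_i$ and $\beta_j$. For $\lambda\ge0$ and $h\in V(H)$, let $E_\lambda(h)$ be the sum of $e_ue_u^*$ over the vertices $u$ of $H$ that are joined to $h$ by a walk of length exactly $\lambda$. For $h\sim h'$ we have
\begin{equation}\label{eq:walks}
E_\lambda(h)\bigl(I-E_{\lambda+1}(h')\bigr)=0\qquad\text{and}\qquad E_3(h)E_3(h')=0,
\end{equation}
the latter because $H$ has no closed walk of length seven. All probes for $(i,j)$ are colored alike. We set
\[P_1(g,h)=A_h,\qquad P_2(g,h)=B_h,\qquad P_3(g,h)=e_he_h^*=E_0(h).\]
At $(p_\lambda,h)$ and $(p'_\lambda,h)$, we give $I-E_\lambda(h)$ to the color written first in the list and $E_\lambda(h)$ to the color written second.

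On the edges $gx_i$ and $gy_j$ the shared colors are $1$ and $2$, and the required conditions are $A_h\alpha_i=0$ and $B_h\beta_j=0$. On each edge inside a probe, the condition for the shared color is the first identity in~\eqref{eq:walks}. On an edge $p_3p_3'$ the shared color is $3$, and the condition is the second identity in~\eqref{eq:walks}.
\end{proof}

Combining the two bounds gives our main result.

\begin{theorem}\label{thm:four}
Let $c\ge4$, and let $H$ be any graph of odd girth at least nine. Then there is a graph $G$ with
\[\chi_{C^*}(G)=\chi_q(G)=\chi(G)=c+1\qquad\text{and}\qquad\chi_q(G\times H)\le c.\]
\end{theorem}
\begin{proof}
Take $G=G_{c,m}$ with $m=\max\{2,|V(H)|\}$. By Lemmas~\ref{lem:lower} and~\ref{lem:upper} and by~\eqref{eq:chain}, it remains to show that $\chi(G)\le c+1$. Give $\kappa_i$ color $i$, and use $f_1$ and its analog on the two cycles and their pendant vertices. In each probe, give $g$ the color $c+1$, and give every other vertex the color written first in its list. This coloring is proper.
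\end{proof}

\begin{corollary}\label{cor:four}
For every $c\ge4$ and every $K>c$, there are graphs $G$ and $H$ with
\[\chi_q(G\times H)=c,\qquad\chi_q(G)=c+1,\qquad\chi_q(H)\ge K.\]
The same graphs work for every parameter between $\chi_{C^*}$ and $\chi_q$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:bch}, choose $H$ of odd girth at least nine with $\bartheta(H)\ge K$, and take $G=G_{c,m}$ as above. Since $G$ contains $K_c$, Theorem~\ref{thm:theta}(1) gives $\bartheta(G\times H)\ge c$. Now apply Theorem~\ref{thm:four} and~\eqref{eq:chain}.
\end{proof}

\section{Many Colors}\label{sec:many}

In Corollary~\ref{cor:four} the two sides of Conjecture~\ref{conj} differ by one. To widen the gap we must analyze colorings with spare colors, for which $\Pi_0\ne0$ and Lemma~\ref{lem:rules} is not available. In finite dimension we can measure by a rank how much each vertex uses the spare colors.

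Consider a $k$-coloring of a $c$-anchored graph on $\C^d$, and let $\sigma=k-c$. Every $\Pi_u$ has rank $d$, so $\Pi_0$ has rank $\sigma d$. For each vertex $u$ put
\[e(u)=\rk(\Pi_0\Pi_u),\qquad Z(u)=\ker(\Pi_0\Pi_uJ)\subseteq\C^d.\]
Since $\Pi_uJ$ maps onto the range of $\Pi_u$, the subspace $Z(u)$ has codimension $e(u)$.

\begin{lemma}\label{lem:rank}
In this setting the following hold.
\begin{enumerate}
\item If the vertices of a clique have pairwise disjoint lists, then the sum of their values $e(u)$ is at most $\sigma d$.
\item For every vertex $u$, we have $d-e(u)\le\sum_{i\in L(u)}\dim R_i(u)$.
\item Suppose that $\phi\sim\theta\sim\mu$, that $L(\theta)=\{b,t\}$, and that $t\notin L(\phi)$. Then $\Pi_\mu J_t\psi=0$ for all $\psi\in R_b(\phi)\cap Z(\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For distinct vertices $u,v$ of the clique in (1), equation~\eqref{eq:edge} gives $\Pi_u\Pi_0\Pi_v=0$. So the ranges of the operators $\Pi_0\Pi_u$ are mutually orthogonal subspaces of the range of $\Pi_0$.

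For (2), let $\psi\in Z(u)$ and $z=\Pi_uJ\psi$. Then $\Pi_0z=0$. Writing $\psi_i=J_i^*z\in R_i(u)$, we obtain
\begin{equation}\label{eq:split}
z=\sum_{i\in L(u)}J_i\psi_i,\qquad\psi=J^*z=\sum_{i\in L(u)}\psi_i,\qquad\|\psi\|^2=\sum_{i\in L(u)}\|\psi_i\|^2.
\end{equation}
Thus $Z(u)$ lies in the sum of the spaces $R_i(u)$ with $i\in L(u)$.

For (3), apply~\eqref{eq:split} with $u=\theta$. Since $\phi\sim\theta$ and $t\notin L(\phi)$, we have $0=\Pi_\phi z=\Pi_\phi J_b\psi_b$. So $\psi_b$ is orthogonal to $R_b(\phi)$, and in particular to $\psi$. Hence
\[\|\psi\|^2+\|\psi_b\|^2=\|\psi-\psi_b\|^2=\|\psi_t\|^2\le\|\psi\|^2,\]
and $\psi_b=0$. Therefore $z=J_t\psi$, and $\Pi_\mu z=0$ because $\mu\sim\theta$.
\end{proof}

We apply this to a variant of the graphs of Shitov~\cite{Shitov} and Zhu~\cite{Zhu}. The three kinds of vertices and the coloring of the product follow Zhu. As in the classical work of He and Wigderson~\cite{HW}, the aim is to withstand a number of spare colors linear in $c$.

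\begin{theorem}\label{thm:many}
There is a constant $\delta>0$ such that, for every sufficiently large $c$, there are graphs $G$ and $H$ with
\[\chi(G\times H)\le c\qquad\text{and}\qquad\min\{\chi_q(G),\chi_q(H)\}\ge(1+\delta)c.\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bch}, fix a graph $F$ of odd girth at least nine with $\bartheta(F)\ge9$. Let $m=|V(F)|$ and $\delta=1/(40m)$. For $c\ge56m$, put
\[r=\lfloor c/(7m)\rfloor\ge c/(8m),\qquad q=rm,\qquad H=F\boxtimes K_q.\]
By Theorem~\ref{thm:theta}(2), $\chi_q(H)\ge9q\ge9c/8\ge(1+\delta)c$.

Since $7q\le c$, we can choose disjoint subsets $A=[2q]$, $T$, and $B$ of $[c]$ with $|T|=4q$ and $|B|=q$. Label the elements of $B$ as $b(l,v)$, for $l\in[r]$ and $v\in V(F)$. The graph $G$ consists of $c$ anchors and, for $l\in[r]$, $v\in V(F)$, and $t\in T$, vertices $\phi_l$, $\theta_{l,v,t}$, and $\mu_{v,t}$ with
\[L(\phi_l)=\{b(l,w):w\in V(F)\},\quad L(\theta_{l,v,t})=\{b(l,v),t\},\quad L(\mu_{v,t})=A\cup\{t\}.\]
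Join any two vertices with disjoint lists, and add the edges
\[\phi_l\sim\theta_{l,v,t}\sim\mu_{v,t},\qquad\mu_{v,t}\sim\mu_{v,t'}\quad(t\ne t').\]

We first color $G\times H$. Over the vertex $(w,j)$ of $H$, give $\kappa_i$ color $i$, give $\phi_l$ color $b(l,w)$, and use
\[
\theta_{l,v,t}\mapsto\begin{cases}t&\dist(v,w)\le1,\\ b(l,v)&\text{otherwise},\end{cases}
\qquad
\mu_{v,t}\mapsto\begin{cases}j&\dist(v,w)\in\{0,2\},\\ q+j&\dist(v,w)=1,\\ t&\text{otherwise}.\end{cases}
\]
Every color lies in the appropriate list, so only the added edges need checking. Along an edge of $H$, the distance in $F$ from $v$ changes by at most one. The vertices $\phi_l$ and $\theta_{l,v,t}$ use their shared color at distance $0$ and at distance at least $2$ from $v$, respectively. The vertices $\theta_{l,v,t}$ and $\mu_{v,t}$ use theirs at distance at most $1$ and at least $3$. So neither pair can clash. A clash between $\mu_{v,t}$ and $\mu_{v,t'}$ over $(w,j)\sim(w',j')$ would need $j=j'$, hence $w\sim w'$, and also $\dist(v,w)=\dist(v,w')\le2$. This would give an odd closed walk of length at most five in $F$. Thus $\chi(G\times H)\le c$.

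Now take a $(c+\sigma)$-coloring of $G$ on $\C^d$. We show that $\sigma\ge r/5$, which suffices since $r/5\ge\delta c$. We may assume that $\sigma\le q$. Let $J'=J_0+\sum_{a\in A}J_a$, so that $J'^*J'=(\sigma+2q)I$.

Fix $l$ and $v$. Let $R=R_{b(l,v)}(\phi_l)$, let $Q$ be the projector onto $R$, and let $\rho_{l,v}=\dim R$. For $\psi\in R\cap Z(\theta_{l,v,t})$, Lemma~\ref{lem:rank}(3) gives $\Pi_{\mu_{v,t}}J'\psi=\Pi_{\mu_{v,t}}J\psi$, and this vector has norm $\|\psi\|$. Extending an orthonormal basis of this intersection to one of $R$, we see that
\[\rho_{l,v}-e(\theta_{l,v,t})\le\tr\bigl(QJ'^*\Pi_{\mu_{v,t}}J'Q\bigr).\]
The $4q$ projectors $\Pi_{\mu_{v,t}}$, for $t\in T$, are mutually orthogonal. So summing over $t$ gives
\[4q\rho_{l,v}-\sum_te(\theta_{l,v,t})\le(\sigma+2q)\rho_{l,v}\le3q\rho_{l,v}.\]
Summing this over $l$ and $v$, and using Lemma~\ref{lem:rank}(2), we get
\[q\sum_l\bigl(d-e(\phi_l)\bigr)\le q\sum_{l,v}\rho_{l,v}\le\sum_{l,v,t}e(\theta_{l,v,t}).\]
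The $\phi_l$ have pairwise disjoint lists, so $\sum_le(\phi_l)\le\sigma d$ by Lemma~\ref{lem:rank}(1). The lists of the $\theta_{l,v,t}$ are the edges of the complete bipartite graph between $B$ and $T$, which splits into $4q$ matchings. By Lemma~\ref{lem:rank}(1) again, the last sum is at most $4q\sigma d$. Hence $r-\sigma\le4\sigma$.
\end{proof}

\section{Three Colors}\label{sec:three}

For $r\ge1$ and odd $\ell\ge3$, the \emph{generalized Mycielskian} $M_{r,\ell}$ has vertices $(i,j)$ with $i\in\mathbb{Z}_\ell$ and $0\le j\le r$, where all the vertices $(i,r)$ are identified to a single \emph{apex}. Its edges are $(i,0)\sim(i+1,0)$ and $(i,j)\sim(i\pm1,j+1)$. For example, $M_{1,3}=K_4$, and $M_{2,5}$ is the Gr\"otzsch graph.

Away from the apex, the first coordinate is a homomorphism to the $\ell$-cycle, so $\chi(M_{r,\ell})\le4$. An odd cycle through the apex must use an edge of level $0$. Hence the odd girth is at least $\min\{\ell,2r+1\}$.

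We will prove Conjecture~\ref{conj} when one factor is $M_{r,\ell}$. Classical proofs of the theorem of El-Zahar and Sauer~\cite{ES} use the winding number of a $3$-colored walk and its invariance under deformation; see Wrochna~\cite{WrochnaSq}. We replace the winding number by an element of the group $\Gamma$ of $d\times d$ matrices of Laurent polynomials in $z$ that are unitary for $|z|=1$. The inverse of $\sum T_jz^j$ in $\Gamma$ is $\sum T_j^*z^{-j}$. An element is \emph{even} if it involves only even powers of $z$. Let $\omega=e^{2\pi\mathrm{i}/3}$.

\begin{lemma}\label{lem:transport}
Given a $3$-coloring of a graph on $\C^d$, with colors in $\mathbb{Z}_3$, let $U_x=\sum_a\omega^aP_a(x)$. For $x\sim y$ let
\[\Lambda_{xy}=\sum_aP_a(x)P_{a+1}(y),\qquad T_{xy}(z)=z\Lambda_{xy}+z^{-1}\Lambda_{yx}.\]
Then the following hold.
\begin{enumerate}
\item $T_{xy}\in\Gamma$, $T_{xy}(1)=I$, and $T_{yx}=T_{xy}^{-1}$.
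\item $T_{xy}(\omega z)=U_x^{-1}T_{xy}(z)U_y$.
\item If $x\sim y\sim x'$, then $T_{xy}T_{yx'}$ depends only on $x$ and $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projectors at $x$ commute with those at $y$, as is well known~\cite{Ji}. Indeed, for distinct colors $a,b,b'$,
\[P_b(y)P_a(x)P_{b'}(y)=P_b(y)\bigl(I-P_b(x)-P_{b'}(x)\bigr)P_{b'}(y)=0,\]
and $P_a(x)P_a(y)=0$, so $P_a(x)$ is block diagonal with respect to the measurement at $y$. Thus $\Lambda_{xy}$ and $\Lambda_{yx}$ are complementary projectors that commute with $U_x$, and $U_x^{-1}U_y=\omega\Lambda_{xy}+\omega^{-1}\Lambda_{yx}$. This gives (1) and (2).

For (3), the coefficient of $z^2$ in $T_{xy}T_{yx'}$ is
\[\sum_aP_a(x)P_{a+1}(y)P_{a+2}(x')=\sum_aP_a(x)P_{a+2}(x'),\]
since $P_{a+1}(y)=I-P_a(y)-P_{a+2}(y)$. This does not depend on $y$. The coefficient of $z^{-2}$ is handled in the same way, and the constant term is then determined by the value $I$ at $z=1$.
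\end{proof}

The \emph{transport} along a walk is the ordered product of the $T_{xy}$ over its edges. Item (2) holds for the transport along any walk from $x$ to $y$. By item (3), the transport does not change if an interior vertex of the walk is replaced by another common neighbor of the vertices before and after it. For a closed walk, such a replacement at the initial vertex conjugates the transport.

We also need a standard fact about the Grassmannian model of loop groups~\cite[Chapter~8]{PS}, and include its short proof. Let $\Pol=\C^d[z^2]$ be the space of vectors of polynomials in $z^2$.

\begin{lemma}\label{lem:lattice}
A finite intersection of spaces $T\Pol$, with each $T\in\Gamma$ even, equals $\Theta\Pol$ for some even $\Theta\in\Gamma$ with $\Theta(1)=I$. If $\Theta,\Theta'\in\Gamma$ are even and $\Theta\Pol=\Theta'\Pol$, then $\Theta^{-1}\Theta'$ is constant.
\end{lemma}
\begin{proof}
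Let $w=z^2$. The intersection $\Lat$ is a $\C[w]$-module, and $w^s\Pol\subseteq\Lat\subseteq w^{-s}\Pol$ for some $s$. So it is free of rank $d$, and $w\Lat$ has codimension $d$ in it. Use the inner product of $L^2$ of the unit circle. As $w\Lat$ contains $w^{s+1}\Pol$, it has a $d$-dimensional orthogonal complement $\mathcal{W}$ in $\Lat$. Let the columns of $\Theta$ be an orthonormal basis of $\mathcal{W}$. Since $w^j\mathcal{W}\perp\mathcal{W}$ for $j\ge1$, we have $\Theta^*\Theta=I$ on the circle, so $\Theta\in\Gamma$.

From $\Lat=\mathcal{W}+w\Lat$ we get $\Lat=\Theta\Pol+w^j\Lat$ for all $j\ge1$. For large $j$ we have $w^j\Theta^{-1}\Lat\subseteq\Pol$, so $\Lat=\Theta\Pol$. Now replace $\Theta$ by $\Theta\,\Theta(1)^{-1}$. For the last claim, neither $\Theta^{-1}\Theta'$ nor its inverse involves a negative power of $z$, so it is constant.
\end{proof}

With these two lemmas we can extract a coloring of $G$ from one of the product.

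\begin{lemma}\label{lem:three}
If $G\times M_{r,\ell}$ has a $3$-coloring on $\C^d$, then so does $G$.
\end{lemma}
\begin{proof}
We may assume that $G$ has no isolated vertices. Let $h_t=(t\bmod\ell,0)$. For $g\sim g'$ and $t\ge0$, let $\Phi^{gg'}_t$ be the transport along the first $t$ steps of the walk
\[(g,h_0),\ (g',h_1),\ (g,h_2),\ (g',h_3),\ \dots\]

The first $2\ell$ steps form a closed walk. In it, replace the $M_{r,\ell}$-coordinate $(t,0)$ by $(t,1)$ at all odd positions. Then replace $(t,0)$ by $(t,2)$ at all even positions, then $(t,1)$ by $(t,3)$ at all odd positions, and so on until the apex is reached. Each replacement preserves the transport up to conjugation. In the final walk every second vertex is the same, so its transport is $I$. Hence $\Phi^{gg'}_{2\ell}=I$, and $\Phi^{gg'}_t$ is periodic in $t$ with period $2\ell$.

For even $t$, the element $\Phi^{gg'}_t$ is even, and it does not depend on $g'$ by Lemma~\ref{lem:transport}(3). So Lemma~\ref{lem:lattice} gives an even $\Theta_g\in\Gamma$ with $\Theta_g(1)=I$ and
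\[\Theta_g\Pol=\bigcap_{t\text{ even}}\Phi^{gg'}_t\Pol.\]
By Lemma~\ref{lem:transport}(2), the bijection $f(z)\mapsto U_{(g,h_0)}f(\omega z)$ maps each space on the right onto itself, and hence does the same to their intersection. By Lemma~\ref{lem:lattice} there is a constant unitary $\widehat U_g$ with
\begin{equation}\label{eq:rotate}
\Theta_g(\omega z)=U_{(g,h_0)}^{-1}\,\Theta_g(z)\,\widehat U_g.
\end{equation}
Applying this three times shows that $\widehat U_g^3=I$. Let $\widehat P_a(g)$ be the projector onto the $\omega^a$-eigenspace of $\widehat U_g$. We claim that these projectors color $G$.

Fix $g\sim g'$, and write $\Phi_t=\Phi^{gg'}_t$. The element $\Phi_\ell$ is a transport from $(g,h_0)$ to $(g',h_0)$, and $\Phi_\ell\Phi^{g'g}_t=\Phi_{\ell+t}$. As $\ell$ is odd, periodicity gives
\[\Phi_\ell\Theta_{g'}\Pol=\bigcap_{t\text{ odd}}\Phi_t\Pol.\]
Every $zT_{xy}^{\pm1}$ is a polynomial in $z^2$, so $z\Phi_{t+1}\Pol\subseteq\Phi_t\Pol$ and $z\Phi_t\Pol\subseteq\Phi_{t+1}\Pol$. Taking intersections, we find that
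\[S=\Theta_g^{-1}\Phi_\ell\Theta_{g'}\]
satisfies $zS\Pol\subseteq\Pol$ and $zS^{-1}\Pol\subseteq\Pol$. Since $S\in\Gamma$ and $S(1)=I$, it follows that $S=z\Lambda+z^{-1}(I-\Lambda)$ for some matrix $\Lambda$. Unitarity gives $\Lambda^*(I-\Lambda)=0$, so $\Lambda$ is a projector. In particular $\re\tr S(\omega)=-d/2$.

On the other hand, \eqref{eq:rotate} and Lemma~\ref{lem:transport}(2) give $S(\omega z)=\widehat U_g^{-1}S(z)\widehat U_{g'}$, and so $S(\omega)=\widehat U_g^{-1}\widehat U_{g'}$. Therefore
\[\sum_a\tr\bigl(\widehat P_a(g)\widehat P_a(g')\bigr)=\frac13\sum_{j=0}^2\tr\bigl(\widehat U_g^{-j}\widehat U_{g'}^{\,j}\bigr)=\frac{d+2\re\tr S(\omega)}3=0.\]
Each term on the left is the squared Frobenius norm of $\widehat P_a(g)\widehat P_a(g')$, so all of these products vanish.
\end{proof}

\begin{theorem}\label{thm:three}
Let $H=M_{r,\ell}$. Then $\chi_q(H)=4$, and every graph $G$ satisfies
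\[\chi_q(G\times H)=\min\{\chi_q(G),\chi_q(H)\}.\]
\end{theorem}
\begin{proof}
If $\chi_q(H)\le3$, then $\chi_q(K_4\times H)\le3$, and Lemma~\ref{lem:three} gives $\chi_q(K_4)\le3$. This contradicts~\eqref{eq:chain}, so $\chi_q(H)=4$.

It remains to show that if $k=\chi_q(G\times H)\le3$, then $\chi_q(G)\le k$. For $k=3$ this is Lemma~\ref{lem:three}. If $k=2$, then $G\times H$ is bipartite, and so is $G$, since a product of two odd cycles is not. If $k=1$, then $G$ has no edges.
\end{proof}

The earlier positive result~\cite[Theorem~7.3]{GRSS} requires $\chi_q=\bartheta$ for both factors, whereas here $G$ is arbitrary. Taking $H=M_{4,9}$, which has odd girth nine, shows that Theorem~\ref{thm:four} is false for $c=3$.

\section{Concluding Remarks}

We have shown that Conjecture~\ref{conj} fails for every number of colors from four on, that it fails by a constant factor, and that it holds when one factor is a generalized Mycielskian of an odd cycle. We made no attempt to optimize the size of the examples or the constant $\delta$. For $c=4$ one can take $q=512$ in Lemma~\ref{lem:bch}, and the order of $G_{c,m}$ is polynomial in $c$ and $m$.

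Two questions remain that we have not been able to answer. The first is whether $\chi_q(G\times H)=3$ always implies that one factor is quantum $3$-colorable. The proof of Lemma~\ref{lem:three} uses only that the second factor has an odd closed walk whose double can be contracted. For a general factor the transport $\Phi_{2\ell}$ need not be trivial, and the argument breaks down.

The second is whether $\chi_q(G\times H)$ can stay bounded while both $\chi_q(G)$ and $\chi_q(H)$ grow, as Raanes~\cite{Raanes} showed for $\chi$. In Corollary~\ref{cor:four} only one factor grows. By Theorem~\ref{thm:theta}(1), such examples would include graphs with bounded $\bartheta$ and unbounded $\chi_q$. Our lower bounds cannot supply these, since they rely on a clique of anchors that uses most of the colors.

\end{document}
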